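\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\de}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Vol}{\mathrm{Vol}}
\allowdisplaybreaks

\begin{document}

\title{Moduli freezing with the full Kaluza-Klein tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negative spatial curvature is known to freeze the moduli of a lower-dimensional effective theory. We prove that it also does so in the untruncated higher-dimensional Einstein equations, for $d\geq4$ external dimensions and any stable, unobstructed, compact Ricci-flat internal space, such as a Calabi-Yau or $G_2$-manifold. Every effective solution that avoids the singularities of moduli space, however long its field range, is followed for all times by the exact solutions with nearby initial data. These have open FLRW external geometry and may depend arbitrarily on the internal coordinates. They are future complete and tend to the Milne patch of Minkowski spacetime times a Ricci-flat space. Scalar potentials with flat directions are allowed. Excited Kaluza-Klein modes change the rate of freezing: the internal volume reaches its limit from below as $t^{3-d}$, instead of the $t^{2-d}$ of the effective theory.
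\end{abstract}

\maketitle

\section{Introduction}
The moduli of a compactification are usually studied in a lower-dimensional effective field theory (EFT), from which the Kaluza-Klein (KK) modes have been removed. In this setting Tonioni \cite{Tonioni}, building on the exact solutions of ref.~\cite{BCPTV}, showed that an open Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe brings scalars without a potential to rest within a finite distance. The geometry meanwhile tends to the Milne universe, which is a patch of Minkowski spacetime. It does not follow that the higher-dimensional spacetime behaves in the same way. On a Calabi-Yau manifold, rolling moduli generally source KK modes. These interact with each other, and they push on the moduli that control their masses. They also redshift more slowly than the kinetic energy retained by the EFT, so they can eventually dominate it, however heavy they are.

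Earlier work covers parts of this problem. Curvature domination is known for one homogeneous scalar at a non-degenerate minimum \cite{GMP}, and recent studies of curvature in compactification cosmology include refs.~\cite{MS,Yamada}. The Milne universe is non-linearly stable in vacuum \cite{AM} and with a massive scalar \cite{Wang,FW}. Closest to our subject, Branding, Fajman and Kr\"oncke \cite{BFK} proved the stability of a closed Milne universe times a flat torus, for small perturbations that do not depend on the torus coordinates. The KK modes are then absent. With KK modes, stability under localized perturbations has been shown for Minkowski spacetime of dimension at least ten times a special-holonomy manifold \cite{ABWY}, and for $\mathbb{R}^{1,3}\times S^1$ \cite{HSW}. There the final moduli are fixed from the start by their values at spatial infinity. A semilinear wave equation on the fixed product of the Milne universe with a Ricci-flat space is treated in ref.~\cite{CW}.

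Here we establish moduli freezing in the higher-dimensional equations themselves. We keep the FLRW symmetry of ref.~\cite{Tonioni} in the $d\geq4$ external dimensions, and assume no symmetry of the internal space. The moduli may initially dominate the curvature by any fixed factor and travel any finite distance. The KK modes may carry a small fraction of the energy, which need not vanish as the Hubble and KK scales are separated. The reason for the result is that KK modes behave as dust \cite{KS}. Their amplitude falls as $t^{-(d-1)/2}$, which is integrable exactly when $d\geq4$, so their interactions have a finite cumulative effect. Their force on the moduli falls as $t^{-(d-1)}$ and leaves a tail of order $t^{3-d}$. We prove that this tail is really present in the volume.

In sec.~\ref{sec:freezing} we state and prove the results, in sec.~\ref{sec:examples} we apply them to two examples, and in sec.~\ref{sec:discussion} we comment on their scope. Apps.~\ref{app:vacua}, \ref{app:evolution} and \ref{app:data} contain the supporting mathematics.

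\section{Moduli freezing beyond the effective theory}\label{sec:freezing}
Let $n=d-1\geq3$, let $K$ be a closed connected manifold of dimension $m\geq0$, and let $D=d+m$. We couple $D$-dimensional gravity to scalars $\Phi^\alpha$, possibly none, with a smooth field-space metric $G$ and a smooth potential $V$:
\begin{equation}\label{field}
 \Ric(\hat g)=\Phi^*G+U\hat g,\qquad \hat\Box\Phi=\operatorname{grad}V,\qquad U=\frac{2V}{D-2}.
\end{equation}
Derivatives include the connection of $G$ whenever appropriate. The metric is
\begin{equation}\label{metric}
 \de\hat s^2=-N^2\,\de t^2+a^2\,\de s^2_{\mathbb{H}^n}+g_{ij}\,\de y^i\de y^j ,
\end{equation}
where $\mathbb{H}^n$ has curvature $-1$, and $N,a,g,\Phi$ depend on both $t$ and $y\in K$. We denote by $\av{f}$ the average over $K$ with weight $a^n\sqrt g$, and set $\mathcal V=\int_Ka^n\sqrt g$ and $\Vol=\int_K\sqrt g$. We use slices of constant mean curvature (CMC) $\tau(t)$, and normalize time by $\av N=1$. Then $\dot{\mathcal V}=\tau\mathcal V$.

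It is convenient to collect the fields and their velocities as
\begin{equation}
 q=(\ln a,\;g/2,\;\Phi),\qquad k=\dot q/N=(H,\;\kappa_{ij},\;\pi^\alpha).
\end{equation}
To $q$ we associate the auxiliary metric $\bar g=a^2\delta+g$ on $T^n\times K$, with $\delta$ flat. A variation $X=(X_0,X_{ij},X^\alpha)$ of $q$ changes $\bar g$ by $2\bar X$, where $\bar X=X_0a^2\delta+X_{ij}\de y^i\de y^j$. The operations $\nabla,\Delta,\dv,\tr$ refer to $\bar g$. We set $|X|^2=|\bar X|^2+G_{\alpha\beta}X^\alpha X^\beta$, and write $\av{X,Z}$ for the averaged scalar product. A prime is the covariant derivative with respect to $q$: it acts as $\bar Z'[X]=\delta\bar Z-\bar X\bar Z-\bar Z\bar X$ on tensors, and through the connection of $G$ on $Z^\alpha$. The corresponding time derivative is $D_t$.

The direction $P=(1,0,0)$ rescales $a$ by a constant. The force $F$ and the self-adjoint mass operator $L$,
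\begin{align}
 F&=\bigl(\Ric(\bar g)-\Phi^*G-U\bar g,\;\;-\Delta\Phi+\operatorname{grad}V\bigr),\\
 LX&=\bigl(\nabla^*\nabla\bar X_{ab}-2\bar R_{acbd}\bar X^{cd},\;\;\nabla^*\nabla X^\alpha+(\Hess V)^\alpha{}_\beta X^\beta\bigr),
\end{align}
do not change along $P$. The physical slice has the extra Ricci curvature $-(n-1)a^{-2}\bar P$. With $\mathcal HN=(\nabla^2N,\nabla N\cdot\nabla\Phi)$, the usual space-plus-time split of eq.~(\ref{field}) therefore reads
\begin{subequations}\label{ADM}
\begin{align}
 &D_tk=-N(F+\tau k)+(n-1)Na^{-2}P+\mathcal HN,\label{evolution}\\
 &\tr\bar k=\tau,\qquad \dv\bar k=G(\pi,\nabla\Phi),\label{momentum}\\
 &\tau^2-|k|^2+\tr\bar F+U=n(n-1)a^{-2},\label{hamiltonian}\\
 &\Delta N=N(|k|^2-U)+\dot\tau.\label{lapse}
\end{align}
\end{subequations}
The last equation is the trace of the first, combined with the third.

\subsection{Effective solutions}
A vacuum is a Ricci-flat metric $\gamma$ on $K$ together with a constant $\Phi$ at which $V$ and $\de V$ vanish. We call it \emph{regular} if the following two conditions hold.
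\begin{enumerate}
\item[(V1)] The Lichnerowicz operator $\Delta_L$ of $\gamma$ is non-negative, and $\gamma$ lies in a smooth family of Ricci-flat metrics whose tangent space at $\gamma$ is $\ker\Delta_L$.
\item[(V2)] Near $\Phi$ one has $V\geq0$, and $V^{-1}(0)$ is a submanifold with tangent space $\ker\Hess V$.
\end{enumerate}
In words, there are no tachyons and every massless field is a true modulus. The case $V=0$ is included.

The Einstein frame of the EFT is given by $a_E=\Vol^{1/(n-1)}a$ and $\de t_E=\Vol^{1/(n-1)}\de t$. Its moduli-space metric, in Planck units and with $\delta\gamma\in\ker\Delta_L$, is
\begin{equation}\label{moduli metric}
 \de s^2=\tfrac14\av{|\delta\gamma|^2}+G(\delta\Phi,\delta\Phi)+\frac{(\delta\ln\Vol)^2}{n-1}.
\end{equation}
In the expanding open solutions of refs.~\cite{Tonioni,BCPTV}, the moduli follow a geodesic with speed proportional to $a_E^{-n}$. By the Friedmann equation, its total length is $\sqrt{n/(n-1)}\,\operatorname{arsinh}\sqrt{\Omega_\varphi/\Omega_k}$, where $\Omega_\varphi/\Omega_k$ is the initial ratio of kinetic to curvature energy. Every geodesic segment thus occurs.

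We fix one such solution, whose closed segment consists of regular vacua. We represent it by a curve $q_*(t)$, $t\geq1$, with internal coordinates chosen so that $\dot\gamma_*\in\ker\Delta_L$. Write $k_*=\dot q_*=H_*P+v_*$, with $H_*=\dot a_*/a_*$, and let $\Pi$ be the orthogonal projector on $\ker L$. Zero modes have constant trace and are orthogonal to diffeomorphisms (see app.~\ref{app:vacua}). Hence $\Pi D_t$ is the Levi-Civita derivative of the first two terms in eq.~(\ref{moduli metric}). The third term does not change it, because $\delta\ln\Vol$ is parallel. The affine parameter obeys $\de\omega=\de t_E/a_E^n=\de t/\mathcal V$, and the EFT equations become
\begin{equation}\label{EFT}
 \Pi D_tv_*+\tau_*v_*=0,\qquad \dot H_*+\tau_*H_*=\frac{n-1}{a_*^2},\qquad \tau_*^2-\av{k_*,k_*}=\frac{n(n-1)}{a_*^2},
\end{equation}
with $\tau_*=\tr\bar k_*>0$. At late times $a_*/t\to1$, $tH_*\to1$ and $v_*=O(t^{-n})$. The last of eqs.~(\ref{EFT}) is only the average of eq.~(\ref{hamiltonian}). Unless $|v_*|^2$ is constant on $K$, the curve $q_*$ does not solve the $D$-dimensional equations.

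Eqs.~(\ref{EFT}) are invariant under $(t,a_*)\to(\ell t,\ell a_*)$. From now on $q_*$ denotes the rescaled solution, defined for $t\geq\ell$. The internal space keeps its size, so $\ell$ measures the initial separation between the Hubble length and the KK length. We write $\|\cdot\|_s$ for the $H^s(K)$ Sobolev norm of a fixed background metric. For the scalars we use coordinates on a tubular neighborhood of the path of $\Phi_*$, immersed if the path crosses itself.

\begin{theorem}\label{thm:main}
Fix an effective solution as above, an even integer $r\geq D+4$ and a number $\delta_0>0$. There are $\epsilon_0,C>0$ with the following property. Let $\ell^{-1}\leq\epsilon\leq\epsilon_0$, and let smooth data at $t=\ell$ satisfy the constraints~(\ref{momentum}, \ref{hamiltonian}) and
\begin{equation}\label{data}
 \|q-q_*\|_r+\ell\,\|k-k_*\|_r+\ell\,\|F\|_{r-1}\leq\epsilon .
\end{equation}
Then the solution exists for all $t\geq\ell$, it is future causally geodesically complete, and $\|(g,\Phi)-(\gamma_*,\Phi_*)\|_r\leq\delta_0$ at all times. There is a vacuum $(\gamma_\infty,\Phi_\infty)$ such that
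\begin{equation}\label{rates}
 \|(g,\Phi)-(\gamma_\infty,\Phi_\infty)\|_r\leq C\Bigl(\frac\ell t\Bigr)^{\min(d-3,\,(d-1)/2)},\qquad
 \|F\|_{r-1}\leq\frac{C\epsilon}{\ell}\Bigl(\frac\ell t\Bigr)^{(d-1)/2}.
\end{equation}
Moreover $N$, $a/t$ and $\dot a$ tend to $1$ uniformly on $K$.
\end{theorem}

The spacetime thus tends to $-\de t^2+t^2\de s^2_{\mathbb H^n}+\gamma_\infty$, whose external part is flat. In app.~\ref{app:data} we construct data obeying eq.~(\ref{data}) for every effective solution. The condition allows a KK energy density of order $\epsilon^2/\ell^2$, which is a fraction $\epsilon^2$ of the critical density. The proof takes the next two subsections.

\subsection{Kaluza-Klein tower}
We take a small $H^r$-neighborhood $\mathcal U$ of the closed segment, invariant under shifts along $P$. On $\mathcal U$, the projector $\Pi$ extends smoothly as the spectral projector on the small eigenvalues of $L$. We define
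\begin{equation}
 h=\av H,\quad v=k-hP,\quad z=\Pi v,\quad Y=Lk,\qquad A=\|F\|_{r-1}+\|Y\|_{r-2},\quad B=\|v\|_r+A .
\end{equation}
Thus $h$ is the mean Hubble rate, $z$ is the velocity of the moduli, and $A$ is the amplitude of all massive modes. We estimate solutions while they remain in the region
\begin{equation}\label{region}
 q\in\mathcal U,\qquad M^{-1}<a/t<M,\qquad t\tau>M^{-1},\qquad t(|h|+\|v\|_r)<M,\qquad tA<\eta_0 .
\end{equation}
The constant $M\geq10$ is chosen so that $q_*$ obeys these bounds with $M/2$. Then $\eta_0\leq1$ is chosen so that $U\leq\tau^2/[2(D-1)]$, which is possible because $U=O(A^2)$ by eq.~(\ref{static}) below. We take $\ell$ large. Note that $A\leq B\lesssim1/t$. The constants in $\lesssim$, $\asymp$ and $O$ depend only on $r$, $\mathcal U$ and $M$, unless stated otherwise, and $O_s$ denotes a bound in $H^s$.

\begin{lemma}\label{lem:system}
In the region~(\ref{region}), set $e=(A+t^{-2})B$ and $S=L'[v]v-(\nabla^2|v|^2,0)$. Then
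\begin{subequations}
\begin{align}
 &N=1+O_{r+1}(B/t),\qquad v=z+O_r(A),\qquad D_tv=O_{r-1}(A+B/t),\label{basic}\\
 &\dot h=-\tau h+(n-1)\av{Na^{-2}}+\av{NU},\label{h}\\
 &D_tz=-\tau z+\Pi'[z]z+O_r(AB+B^2/t^2),\label{z}\\
 &D_tF=NY+O_{r-1}(e),\label{F}\\
 &D_tY=-L(NF)-\tau Y+S+O_{r-2}(e).\label{Y}
\end{align}
\end{subequations}
\end{lemma}

The derivation is in app.~\ref{app:evolution}. Eqs.~(\ref{F}, \ref{Y}) form one damped wave equation for the whole tower, in the spirit of the wave equation for the extrinsic curvature of ref.~\cite{CBR}. The term $S$ describes how the moving moduli source it. If the moduli are fast, $S$ has size $\ell^{-2}$ for a time of order $\ell$, so a direct estimate would allow a KK energy fraction of order one. The next lemma shows that the actual effect is much smaller.

\begin{lemma}\label{lem:adiabatic}
Suppose that eq.~(\ref{region}) and the bound $B\leq b\,t_0^{-1}(t_0/t)^{n/2}$ hold on an interval starting at $t_0\geq\ell$. On this interval, with constants that depend also on $b$ but not on its length,
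\begin{equation}\label{adiabatic}
 (t/t_0)^{n/2}A(t)+t_0^{-2}\asymp A(t_0)+t_0^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $2p=r-2$, and write $F_p=L^pF$, $Y_p=L^pY$ and $S_p=L^pS$. Since $L'[P]=0$, we have $[D_t,L]=L'[v+(N-1)k]$, which is a second-order operator of size $B$. The commutator $[L,N]$ is a first-order operator of size $B/t$. Hence
\[
 D_tF_p=NY_p+O_1(e),\qquad D_tY_p=-L(NF_p)-\tau Y_p+S_p+O_0(e).
\]
The source $S$ is quadratic in $v$, with at most two derivatives in total. So $S_p=O_0(B^2)$, and eq.~(\ref{basic}) gives $D_tS_p=O_{-1}(AB+B^2/t)=O_{-1}(e)$.

Let $E=\av{Y_p,Y_p}+\av{F_p,LF_p}$. By eq.~(\ref{static}), $\Pi F=O(A^2)$ and $\Pi Y=L\Pi k=O(A/t)$. Since $L$ is elliptic and uniformly positive on the complement of the range of $\Pi$, we have $E\asymp A^2$. Differentiating, we find
\begin{subequations}
\begin{align}
 \dot E&=-2\tau\av{Y_p,Y_p}+2\av{Y_p,S_p}+O(Ae),\\
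 \tfrac{\de}{\de t}\av{F_p,Y_p}&=\av{Y_p,Y_p}-\av{F_p,LF_p}+O(AB/t),\label{virial}\\
 \tfrac{\de}{\de t}\av{F_p,S_p}&=\av{Y_p,S_p}+O(Ae+B^3/t^2).
\end{align}
\end{subequations}
In the first line, the two terms of highest order combine into $-2\av{Y_p,[L,N]F_p}=O(A^2B/t)$. The normalized measure changes at the rate $\tau(N-1)=O_r(B/t^2)$, whose effect is included in the errors.

We now correct the energy by two terms. The first distributes the friction, as in ref.~\cite{AM}, and the second is a normal-form correction \cite{Shatah} that removes the source:
\[
 W=E+\tau\av{F_p,Y_p}-2\av{F_p,S_p}.
\]
As $|\dot\tau|\lesssim t^{-2}$ by eq.~(\ref{lapse}), we obtain
\begin{equation}\label{energy}
 |\dot W+\tau W|\lesssim A^2B+AB/t^2+B^3/t^2 .
\end{equation}
Let $x=t/t_0$, so that $\mathcal V(t)/\mathcal V(t_0)\asymp x^n$. The hypothesis gives $x^nB^4\leq b^4t_0^{-4}$. For a large constant $C_b$, we therefore have
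\[
 \hat W:=\frac{\mathcal V(t)}{\mathcal V(t_0)}\,W+C_b\,t_0^{-4}\asymp x^nA^2+t_0^{-4}.
\]
The hypothesis also gives $x^nAB/t^2\leq b\,(t_0/t^2)\,x^{n/2}A\,t_0^{-2}$ and $x^nB^3/t^2\leq b^3(t_0/t^2)\,t_0^{-4}$. Thus eq.~(\ref{energy}) implies $|\de\hat W/\de t|\lesssim(B+t_0/t^2)\hat W$. Because $n>2$, the integral of $B+t_0/t^2$ is at most $1+2b/(n-2)$. Gr\"onwall's inequality, used in both directions, proves the claim.
\end{proof}

\subsection{Milne universe}
We now prove theorem~\ref{thm:main}. By app.~\ref{app:data}, the solution continues as long as it stays away from the boundary of the region~(\ref{region}). We choose first a small number $\eta$, then a large number $T$, and finally $\epsilon_0$. The time $t_1=T\ell$ divides the evolution into two stages.

\emph{Rolling stage.} Since $L(q_*)k_*=0$, eq.~(\ref{data}) gives $A(\ell)\lesssim\epsilon/\ell$. On $[\ell,t_1]$, lemma~\ref{lem:adiabatic} applies with $b=(M+1)T^{n/2}$, and yields $A\leq C_T\,\epsilon/\ell$. Put $\tau_0=nh+\av{\tr\bar z}=\tau+O(A)$. By lemma~\ref{lem:system},
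\begin{align*}
 \dot q&=hP+z+O_r(A+t^{-3}),\\
 \dot h&=-\tau_0h+(n-1)\av{a^{-2}}+O(A/t+t^{-4}),\\
 D_tz&=-\tau_0z+\Pi'[z]z+O_r(A/t+t^{-4}).
\end{align*}
In the connection term of $D_t$, we may replace $\dot q$ by $z$ with the same error. In terms of the time $t/\ell$ and the variables $(q-P\ln\ell,\,\ell h,\,\ell z)$, this is a smooth ordinary differential equation on an open subset of $H^r\times\mathbb R\times H^r$. It is independent of $\ell$, apart from a forcing of size $C_T\epsilon$. By eqs.~(\ref{EFT}), the effective solution solves the unforced equation. Gr\"onwall's inequality then gives
\begin{equation}\label{shadow}
 \|q-q_*\|_r+\ell\,|h-H_*|+\ell\,\|v-v_*\|_r+\ell A\leq C_T\,\epsilon .
\end{equation}
For small $\epsilon$, this keeps the solution inside the region~(\ref{region}) until $t_1$. By taking $T$ large and then $\epsilon_0$ small, we also ensure that $t_1B(t_1)$, $|a(t_1)/t_1-1|$, $1/t_1$, $C_T\epsilon$ and the remaining $H^r$-length of the segment are all at most $\eta$.

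\emph{Freezing stage.} Let $x=t/t_1$. Consider the maximal interval starting at $t_1$ on which eq.~(\ref{region}) holds together with
\begin{equation}\label{bootstrap}
 B<\eta^{2/3}\,t_1^{-1}x^{-n/2}.
\end{equation}
The constants in this paragraph do not depend on $T$ or $\eta$. Lemma~\ref{lem:adiabatic} applies with $b=1$. Eq.~(\ref{z}) gives $\|\partial_t(\mathcal Vz)\|_r\lesssim\mathcal VB^2\lesssim\mathcal V(t_1)\,\eta^{4/3}t_1^{-2}$. Therefore
\begin{equation}\label{decay}
 A\lesssim\eta\,t_1^{-1}x^{-n/2},\qquad \|z\|_r\lesssim\eta\,t_1^{-1}x^{1-n}.
\end{equation}
Since $B\lesssim A+\|z\|_r$, this improves eq.~(\ref{bootstrap}) for small $\eta$. Next, $\dot q-hP=O_r(B)$ has total integral $O(\eta)$. So $q$ stays well inside $\mathcal U$, and $(g,\Phi)$ stays within $\delta_0$ of $(\gamma_*,\Phi_*)$. Finally, we average eq.~(\ref{hamiltonian}), using $\tau=nh+O(B)$ and $\av{\tr\bar F+U}=O(A^2)$ from eq.~(\ref{static}). The result is $h^2=\av{a^{-2}}+O(B/t)$, and $h>0$ because $t\tau>M^{-1}$. As $H=h+O(B)$ and $a^2\av{a^{-2}}=1+O(A)$, we find
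\begin{equation}\label{milne}
 \dot a=NaH=1+O(tB)
\end{equation}
pointwise on $K$. Hence $a/t$, $th$ and $t\tau/n$ are all $1+O(\eta)$, which improves the remaining bounds in eq.~(\ref{region}). The interval is therefore $[t_1,\infty)$.

\emph{Asymptotics.} Since $tB\to0$, eqs.~(\ref{basic}, \ref{milne}) give the limits of $N$, $\dot a$ and $a/t$. Since $B$ is integrable, $(g,\Phi)$ converges in $H^r$. The limit is a vacuum by eq.~(\ref{distance}), because $F\to0$. Lemma~\ref{lem:adiabatic} now applies on all of $[\ell,\infty)$ and gives the second of eqs.~(\ref{rates}). For the first, let $J=L^{-1}(1-\Pi)$. Then $v-z=J(Y-hLP)$, and eqs.~(\ref{F}, \ref{static}) give
\[
 \dot q-hP=z+\partial_t(JF)+O_r(B/t).
\]
Integration from $t$ to infinity yields the stated rate.

It remains to prove completeness. Along a causal geodesic with affine parameter $\lambda$, the energy $\mathcal E=N\,\de t/\de\lambda$ obeys $\de\ln\mathcal E/\de t=-N\bar k(u,u)-u\cdot\nabla N$, where $u$ is the spatial velocity and $|u|\leq1$. For $t\geq t_1$ we have $h>0$, so the right-hand side is bounded above by a multiple of $B$. Thus $\mathcal E$ is bounded, and $\lambda\to\infty$ as $t\to\infty$. This proves theorem~\ref{thm:main}.

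\subsection{Growth of the internal volume}
In the EFT, the moduli approach their limits as $t^{2-d}$ \cite{Tonioni}. Once massive modes are excited, this rate no longer holds.

\begin{theorem}\label{thm:tail}
Let $m\geq1$, and let the data satisfy the hypotheses of theorem~\ref{thm:main} for both $r$ and $r+2$. There is a constant $C_1$, independent of $\ell$ and of the data, such that $A(\ell)\geq C_1\ell^{-2}$ implies
\begin{equation}
 c\,t^{3-d}\leq\Vol(\infty)-\Vol(t)\leq c^{-1}t^{3-d}
\end{equation}
at late times, for some $c>0$ that depends on the solution.
\end{theorem}

The threshold corresponds to a KK energy fraction of order $\ell^{-2}$. In particular, the first rate in eq.~(\ref{rates}) is optimal for $d=4$ and $d=5$.

\begin{proof}
Lemma~\ref{lem:adiabatic} on $[\ell,\infty)$ gives $(t/\ell)^{n/2}A\gtrsim A(\ell)$ if $C_1$ is large. From here on, constants may depend on the solution. Then $A\asymp B\asymp t^{-n/2}$, and theorem~\ref{thm:main} at order $r+2$ gives $\|F\|_{r+1}\lesssim t^{-n/2}$. Integrating eq.~(\ref{virial}) over $[t,2t]$, we get $2\int\av{F_p,LF_p}=\int E+O(t^{-n})\gtrsim t^{1-n}$. The interpolation inequality $\|F\|^2_{r-1}\leq\varsigma\|F\|^2_{r+1}+C_\varsigma\|F\|^2_{-1}$, with small $\varsigma$, then shows that at late times
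\begin{equation}\label{lower}
 \int_t^{2t}\|F\|_{-1}^2\,\de t'\gtrsim t^{1-n}.
\end{equation}

Let $\theta=\tau-nh$. The averaged trace of eq.~(\ref{evolution}) and eq.~(\ref{h}) give the exact identity
\begin{equation}\label{theta}
 \frac{\de}{\de t}(\mathcal V\theta)=\mathcal VQ,\qquad Q=\av{N(|\nabla\Phi|^2-\bar R+mU)},
\end{equation}
where $\bar R$ is the scalar curvature of $\bar g$. We claim that, for some $c_0>0$,
\begin{equation}\label{Q}
 c_0\|F\|_{-1}^2-CB^2/t\leq Q\leq CB^2 .
\end{equation}
By eq.~(\ref{distance}), we can write $q=q_0+X$, with $q_0$ a vacuum and $X=O_r(A)$. At $q_0$, we decompose $\bar X$ into a transverse traceless part $X^{TT}$, a Lie derivative and a conformal part $f\bar g$. Let $X^\Phi$ be the scalar part of $X$. The second variation of the total scalar curvature at a Ricci-flat metric \cite[ch.~4]{Besse} gives
\[
 Q=\av{X^{TT},LX^{TT}}+\Bigl\langle|\nabla X^\Phi|^2+\frac{m}{D-2}\Hess V(X^\Phi,X^\Phi)\Bigr\rangle+O\bigl(\|\nabla f\|_0^2+B^2/t\bigr).
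\]
The conformal mode has the wrong sign, but the constraint controls it. Indeed $\bar R=-2(D-2)\Delta f+O_{r-2}(A^2)$, and eq.~(\ref{hamiltonian}) says that $\bar R$ is constant up to $O_{r-2}(B/t)$. Hence $\nabla f=O_{r-1}(B/t)$, and so $F=L(X^{TT}+X^\Phi)+O_{r-2}(B/t)$. Since $\|LZ\|_{-1}^2\lesssim\av{Z,LZ}$ at $q_0$, eq.~(\ref{Q}) follows.

Eqs.~(\ref{lower}, \ref{theta}, \ref{Q}) give $\mathcal V\theta\asymp t$, since the error term integrates to $O(\ln t)$. Thus $\theta\asymp t^{1-n}$. Now $\de\ln\Vol/\de t$ is the average of $N[\theta-n(H-h)]$ with weight $\sqrt g$. After normalization, this weight differs from that of $\av\cdot$ by a factor $1+O(A)$, and $\av{H-h}=0$. Hence $\de\ln\Vol/\de t=\theta+O(t^{-n})$, and integration from $t$ to infinity completes the proof.
\end{proof}

\section{Examples: special holonomy and flux potentials}\label{sec:examples}
Suppose that $K$ is spin and that its universal cover carries a non-zero parallel spinor. Then $\Delta_L\geq0$ \cite[thm.~1.1]{DWW}. Moreover, the infinitesimal Ricci-flat deformations are integrable and the premoduli space is smooth \cite{AKWW}. Condition (V1) therefore holds for Calabi-Yau, hyperk\"ahler, $G_2$- and $\mathrm{Spin}(7)$-manifolds, for flat tori and for their products.

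For instance, take type-IIB supergravity with the metric and the axio-dilaton switched on, so that $D=10$ and $V=0$, and let $K$ be a Calabi-Yau threefold. Choose any geodesic segment in the moduli space of smooth Ricci-flat metrics and constant axio-dilatons. Theorem~\ref{thm:main} and app.~\ref{app:data} give exact, future-complete ten-dimensional solutions that follow it to any prescribed accuracy and freeze near its endpoint. Neither the Calabi-Yau metric nor its spectrum has to be known, and no condition on resonances or level crossings in the tower is needed. If KK modes are excited as in theorem~\ref{thm:tail}, the volume settles as $1/t$ rather than $1/t^2$.

If $K$ is a point, eq.~(\ref{field}) is itself a $d$-dimensional EFT, and $V=0$ returns the setting of ref.~\cite{Tonioni}. That reference illustrates the mechanism with the compactifications of Giddings, Kachru and Polchinski \cite{GKP}, holding the axio-dilaton and the complex structure at their flux minimum. Their four-dimensional no-scale potential is non-negative. If the fluxes make all of these fields massive, its zero set is locally parameterized by the K\"ahler moduli, so (V2) holds. Theorem~\ref{thm:main} then shows that the K\"ahler moduli still freeze when the heavy fields perform small oscillations, even though their masses depend on the volume.

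\section{Discussion}\label{sec:discussion}
We have shown that curvature-induced freezing holds in the higher-dimensional classical theory, with the entire KK tower and over any finite range of regular vacua. The EFT predicts the trajectory and its endpoint to arbitrary accuracy, when the scales are well separated and the massive modes are weakly excited. It does not predict the final approach to that endpoint. Matter domination is known to be in tension with static extra dimensions \cite{BEG}. In an open universe, the push of the KK dust on the volume persists forever, but has a finite total effect.

Several restrictions should be kept in mind. We have assumed FLRW symmetry in the external directions. Ref.~\cite{BFK} does not need this assumption, but it is limited to the zero modes of a torus and to small displacements, so neither result contains the other. Our equations do not include form fields of higher degree, localized sources or quantum corrections. In particular, the flux example concerns the four-dimensional theory and not its warped uplift. The massive modes must start with a small share of the energy.

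Finally, the proof uses $d\geq4$ in an essential way, whereas the EFT solutions also have finite length for $d=3$. In that dimension, eq.~(\ref{theta}) suggests that KK dust makes $\ln\Vol$ drift logarithmically in time, so that freezing would fail. We have not proved this.

\appendix

\section{Geometry near the vacua}\label{app:vacua}
The linearization of the Ricci tensor \cite[thm.~1.174]{Besse} reads $\Ric'[X]=L\bar X+\mathcal L_{\xi(X)}\bar g$, where $\xi(X)=\dv\bar X-\frac12\nabla\tr\bar X$. Adding the scalars, we find
\begin{equation}\label{linearization}
 F'[X]=LX+(\mathcal L_{\xi(X)}\bar g,\,0)+\rho(X),
\end{equation}
where, with $*$ denoting a contraction,
\begin{align*}
 \bar\rho(X)_{ab}&=-2G_{\alpha\beta}\nabla_{(a}X^\alpha\nabla_{b)}\Phi^\beta+(\bar X\,\Phi^*G+\Phi^*G\,\bar X)_{ab}-X^\alpha\partial_\alpha U\,\bar g_{ab},\\
 \rho(X)^\alpha&=2\bar X^{ab}\nabla_a\nabla_b\Phi^\alpha+2\xi(X)\cdot\nabla\Phi^\alpha+(\mathrm{Riem}_G*X*\nabla\Phi*\nabla\Phi)^\alpha .
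\end{align*}
Since $\Ric'[P]=0$, $F'[P]=0$ and $\xi(P)=-n\nabla\ln a$, it follows that
\begin{equation}\label{LP}
 LP=(2n\nabla^2\ln a,\,0),\qquad\rho(P)=0 .
\end{equation}

We regard a vacuum as a point $q$ with constant $a$. There $\rho=0$, and $L$ is the direct sum of $-\Delta$ on $X_0$, of $\Delta_L$ on $X_{ij}$ and of $-\Delta+\Hess V$ on $X^\alpha$. On a Ricci-flat manifold, $\Delta_L$ commutes with the trace and the divergence. A zero mode therefore has constant trace. Its divergence is harmonic, hence parallel by Bochner's formula, hence zero after an integration by parts. So $\xi$ vanishes on $\ker L$, and $\ker L$ is orthogonal to Lie derivatives. Also, $\xi(\mathcal L_\zeta\gamma)=-\nabla^*\nabla\zeta$, and $\xi(X)$ is always orthogonal to parallel fields. We can thus arrange $\xi(X)=0$ by subtracting a Lie derivative from $X$.

Fix a regular vacuum $q_\circ$. Let $q_s$ be the family of vacua provided by (V1), (V2) and shifts along $P$. Its tangent vectors solve $F'[X]=0$, so after the subtraction just described they lie in $\ker L(q_s)$. The subtracted terms tend to zero as $q_s\to q_\circ$, since $\xi(X)\to0$ and $\ker\nabla^*\nabla$ has the constant dimension $b_1(K)$. The vectors therefore remain independent, and the dimension of $\ker L$ does not drop. Let $\mathcal R$ be the set of pullbacks of the $q_s$ by $H^{r+1}$-diffeomorphisms near the identity. The spectral projector $\Pi$ is smooth in $q\in H^r$, as an operator from $H^{r-2}$ to $H^r$, because it is a contour integral of the resolvent. On $\mathcal R$ it projects exactly on $\ker L$. For any function $f$, we thus have
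\begin{equation}\label{on vacua}
 L\Pi=0,\qquad\Pi F'=0,\qquad\Pi\mathcal Hf=0,\qquad\Pi\bigl[(f-\av f)P\bigr]=0\qquad\text{on }\mathcal R .
\end{equation}

Near $q_\circ$, the force controls the distance from the vacua:
\begin{equation}\label{distance}
 \operatorname{dist}_{H^r}(q,\mathcal R)\lesssim\|F(q)\|_{r-2}.
\end{equation}
Estimates of this kind are familiar from the stability theory of the Ricci flow \cite{Sesum,Haslhofer}. To prove this one, let $\mathcal N$ be the space of $X\in H^r$ with $\xi(X)=0$ and $\Pi X=0$ at $q_\circ$. Consider the map $(\zeta,s,X)\mapsto(\exp\zeta)^*q_s+X$, with $\zeta\in H^{r+1}$ and $X\in\mathcal N$. It is $C^1$ into $H^r$, because the $q_s$ are smooth. Its derivative at $q_\circ$ is onto by the splitting above, so the map is open there. Every nearby $q$ therefore equals $q_0+X$, with $q_0\in\mathcal R$ near $q_\circ$ and $X\in\mathcal N$ small. By eq.~(\ref{linearization}), $F(q)=F(q)-F(q_0)=L(q_\circ)X+o(\|X\|_r)$ in $H^{r-2}$. Since $\|L(q_\circ)X\|_{r-2}\gtrsim\|X\|_r$ on $\mathcal N$, eq.~(\ref{distance}) follows. The segment is compact, so we can choose $\mathcal U$ such that all of this holds uniformly, with a uniform spectral gap and bounded derivatives of the maps involved.

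By eq.~(\ref{distance}), a smooth function of $q$ that vanishes on $\mathcal R$ is $O(A)$. It is $O(A^2)$ if its derivative vanishes there too. In this way we obtain
\begin{equation}\label{static}
\begin{gathered}
 \|\Pi F\|_r+\|U\|_r+|\av{\tr\bar F}|\lesssim A^2,\\
 \|L\Pi\|+\|LP\|_{r-2}+\|\nabla\ln a\|_{r-1}+\|\operatorname{grad}V\|_r+\|\nabla\Phi\|_r+\|\Ric(\bar g)\|_{r-1}\lesssim A .
\end{gathered}
\end{equation}
The last two terms need one more step. We first get $\|\nabla\Phi\|_{r-1}\lesssim A$. Elliptic regularity for $\Delta\Phi^\alpha=(\operatorname{grad}V)^\alpha-F^\alpha=O_{r-1}(A)$ gains a derivative. The bound on the Ricci tensor then follows from the definition of $F$.

\section{Evolution equations}\label{app:evolution}
Here we prove lemma~\ref{lem:system}. We use that $H^s(K)$ is an algebra for $s\geq r-3$, and that the coefficients of $L$ of order $2$, $1$ and $0$ are bounded in $H^r$, $H^{r-1}$ and $H^{r-2}$, respectively.

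\emph{Lapse.} Write $|k|^2-U=nh^2+f_1$, where $f_1=2nh(H-h)+|v|^2-U=O_r(B/t)$. Subtracting from eq.~(\ref{lapse}) its average gives
\[
 \Delta(N-1)=nh^2(N-1)+Nf_1-\av{Nf_1}.
\]
The function $N-1$ has zero mean, and $h^2$ and $f_1$ are small. The elliptic estimate thus yields $N-1=O_{r+1}(B/t)$. Substituting back, we also get
\begin{equation}\label{Delta N}
 \Delta N=2nhH+|v|^2+\text{const}+O_r(e).
\end{equation}

\emph{Hubble rate.} The first component of $F$ is $-\Delta\ln a-U$, and that of $\mathcal HN$ is $\nabla\ln a\cdot\nabla N$. Hence
\[
 \dot H=\dv(N\nabla\ln a)+NU-\tau NH+(n-1)Na^{-2}.
\]
Together with $\dot h=\av{\dot H}+\tau\av{(N-1)H}$, this gives eq.~(\ref{h}).

\emph{Moduli.} Since $Lv=Y-hLP=O_{r-2}(A)$, we have $v-z=O_r(A)$. Subtracting $\dot hP$ from eq.~(\ref{evolution}), we find
\[
 D_tv+\tau v=-F+\mathcal HN+f_2P-(N-1)(F+\tau v)-\av{NU}P .
\]
Here $f_2=(n-1)(Na^{-2}-\av{Na^{-2}})-\tau h(N-1)$ has zero mean and is $O_r(B/t^2)$. This proves the bound on $D_tv$. Now apply $\Pi$. By eqs.~(\ref{on vacua}, \ref{distance}), each of the first three terms on the right gains a factor $A$, so the result is $O_r(AB+B^2/t^2)$. Finally, $D_tz=\Pi D_tv+\Pi'[v+(N-1)k]v$, because $\Pi'[P]=0$. This gives eq.~(\ref{z}).

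\emph{Massive modes.} We have $D_tF=F'[Nk]$. By eqs.~(\ref{momentum}, \ref{static}),
\[
 \xi(Nk)=\bar k(\nabla N,\cdot)-\tfrac12\tau\nabla N+NG(\pi,\nabla\Phi)=O_r(e).
\]
Also $\rho(Nk)=\rho(v+(N-1)k)=O_{r-1}(AB)$, and $L(Nk)=NY+[L,N]k=NY+O_{r-1}(B/t^2)$. Eq.~(\ref{linearization}) then gives eq.~(\ref{F}).

Next, $D_tY=LD_tk+L'[Nk]k$. We insert eq.~(\ref{evolution}), keep the term $-L(NF)$, and split the last factor $k$ as $v+hP$. Up to errors $O_{r-2}(e)$, the other five terms are
\begin{align*}
 -\tau L(Nk)&\simeq-\tau Y,\\
 (n-1)L(Na^{-2}P)&\simeq0,\\
 L\mathcal HN&\simeq-\nabla^2\Delta N\simeq-2nh\nabla^2H-\nabla^2|v|^2,\\
 L'[Nk]v&\simeq L'[v]v,\\
 hL'[Nk]P=hD_t(LP)&\simeq2nh\nabla^2H .
\end{align*}
The second line holds because $Na^{-2}=\av{a^{-2}}+O_r(B/t^2)$ and $LP=O_{r-2}(A)$. In the third, the scalar part $\nabla N\cdot\nabla\Phi$ of $\mathcal HN$ is $O_r(AB/t)$. For the tensor part we used eq.~(\ref{Delta N}) and the commutation identity
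\[
 L\nabla^2N=-\nabla^2\Delta N+\Ric*\nabla^2N+\nabla\Ric*\nabla N,
\]
whose curvature terms are $O_{r-2}(AB/t)$. The fifth line follows from eq.~(\ref{LP}) and $\partial_t\ln a=NH$, since the variation of the connection contributes only $O_{r-2}(A/t^2)$. The two terms in $h\nabla^2H$, each as large as the friction, cancel. What remains is eq.~(\ref{Y}).

\section{Initial data and continuation}\label{app:data}
We solve the constraints by the conformal method \cite{CB}. Let $w$ be any smooth variation at $q_*(\ell)$ with $\bar w$ transverse and traceless, and let $k^0=k_*(\ell)+\epsilon'w/\ell$. With $\nu=D-1$, the tensor $\sigma=\bar k^0-\tau_*\bar g/\nu$ is transverse and traceless too. We multiply the spatial metric by $\psi^{4/(\nu-2)}$, where $\psi>0$ is a function on $K$, and keep $\Phi=\Phi_*$. We set
\[
 \bar k^a{}_b=\psi^{-2\nu/(\nu-2)}\sigma^a{}_b+\frac{\tau_*}{\nu}\,\delta^a_b,\qquad\pi=\psi^{-2\nu/(\nu-2)}\pi^0 .
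\]
Then eq.~(\ref{momentum}) holds, and eq.~(\ref{hamiltonian}) becomes
\[
 \frac{4(\nu-1)}{\nu-2}\Delta\psi=\frac{\nu-1}{\nu}\tau_*^2\,\psi^{\frac{\nu+2}{\nu-2}}-\frac{n(n-1)}{a_*^2}\,\psi-\bigl(|\sigma|^2+|\pi^0|^2\bigr)\psi^{-\frac{3\nu-2}{\nu-2}}=:\ell^{-2}f(\psi,y;\epsilon').
\]
The function $f$ does not depend on $\ell$. At $\psi=1$ and $\epsilon'=0$, the last of eqs.~(\ref{EFT}) gives $\av f=0$, and then
\[
 \av{\partial_\psi f}=\frac{4\ell^2}{\nu-2}\Bigl[\frac{n(n-1)}{a_*^2}+\nu\av{|\sigma|^2+|\pi^0|^2}\Bigr]>0 .
\]
Write $\psi=\psi_0+\chi$, with $\psi_0$ constant and $\av\chi=0$, and split the equation into $\av f=0$ and its mean-free part. At $\ell^{-2}=\epsilon'=0$, the linearization about $(\psi_0,\chi)=(1,0)$ is triangular and invertible. The implicit function theorem gives a solution with $\psi_0=1+O(\epsilon'+\ell^{-2})$ and $\chi=O_{r+4}(\ell^{-2})$, which is smooth by elliptic regularity.

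These data obey eq.~(\ref{data}) at orders $r$ and $r+2$, with $\epsilon=O(\epsilon'+\ell^{-1})$. If $Lw\neq0$ and $\epsilon'\ell$ is large, then $A(\ell)\asymp\epsilon'/\ell$, so for $m\geq1$ they also satisfy the hypotheses of theorem~\ref{thm:tail}.

For the evolution, we use the standard local theory of the Einstein equations in wave gauge \cite{CB}. Smooth data have a unique maximal development, which inherits their symmetries. Its time of existence is bounded below in terms of local $H^r$-bounds on the data, and smoothness persists during that time. In the region~(\ref{region}) we have $|k|^2-U\geq\tau^2/[2(D-1)]$. The linearized mean-curvature operator $-\Delta+|k|^2-U$ is therefore invertible and obeys the maximum principle. The implicit function theorem, applied to graphs over $K$, gives a local CMC foliation with positive lapse. Following its normals puts the metric in the form~(\ref{metric}).

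Suppose that eq.~(\ref{region}) holds on a finite interval $[\ell,t_2)$. Each slice then has a smooth development for a fixed proper time. Choose a slice close to $t_2$. Since $N$, $\nabla N$ and $k$ are bounded, the later slices stay inside its development, as uniformly spacelike graphs bounded in $C^2$. The CMC equation is elliptic, so they converge to a smooth CMC slice as $t\to t_2$. The implicit function theorem at that slice continues the foliation beyond $t_2$.

\end{document}
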